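\documentclass{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\medskip}
\newcommand{\re}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ct}{\mathcal{C}_{tem}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp Drift Exponents for Pathwise Uniqueness in the Stochastic Heat Equation with Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Consider the stochastic heat equation on $\re$ with space-time white noise and a locally $3/4$-H\"older noise coefficient $\sigma$ that may vanish. We prove pathwise uniqueness for every measurable drift with $|b|\le C|\sigma|$, with no integrability condition on $b/\sigma$. If $\sigma$ vanishes to order at most $p\in(3/4,1)$, the drift may be as large as a small multiple of $|\sigma|^{4-3/p}$. These exponents are optimal. For $\sigma=|u|^p$ and $b=\lambda|u|^q$, with $3/4\le p\le1$, $0<q\le1$ and $\lambda\neq0$, uniqueness holds if $q>4p-3$ and fails if $q<4p-3$. When $q=4p-3<1$ there is a phase transition in $|\lambda|$.

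\section{Introduction and main results}

This paper concerns pathwise uniqueness for
\begin{equation}\label{SHE}
\partial_tu=\tfrac12\Delta u+\sigma(t,x,u)\dot W+b(t,x,u),\qquad t\ge0,\ x\in\re,
\end{equation}
where $\dot W$ is space-time white noise, $\sigma$ may vanish, and $b$ need not be Lipschitz or even continuous. The model case is
\begin{equation}\label{power}
\sigma(u)=|u|^p,\qquad b(u)=\lambda|u|^q .
\end{equation}
For $q<1$ such a drift can create mass out of the zero state, while the noise tends to extinguish small masses. We find the exponents at which one effect overtakes the other.

The Lipschitz theory is due to Walsh \cite{Walsh} and Shiga \cite{Shiga}. For a Lipschitz drift, Mytnik and Perkins \cite{MP} proved pathwise uniqueness when $\sigma$ is H\"older of index $\gamma>3/4$. Li, Xiong and Yang \cite{LXY} recently reached $\gamma=3/4$, which is optimal by the work of Mueller, Mytnik and Perkins \cite{MMP}.

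Most results on irregular drifts need $|\sigma|$ to be bounded away from zero. See \cite{GP,BGP} for measurable drifts, \cite{ABLM,DHL} for distributional drifts, and \cite{Han} for uniqueness in law with H\"older coefficients. For the degenerate coefficient $\sqrt{u(1-u)}$, uniqueness in law was obtained in \cite{MMR} when $|b|\le C\sigma$, by Girsanov's theorem. Barnes, Mytnik and Sun \cite{BMS} went beyond this bound, for example to $b=u^q(1-u)$, by a duality specific to that equation.

The closest earlier work is that of Mytnik and Neuman \cite{MN}. They prove pathwise uniqueness when $\gamma>3/4$, $b$ is continuous, and $b=Z\sigma$ with
\begin{equation}\label{L2}
\int_0^T\!\!\int_\re Z(t,x,u(t,x))^2\,dx\,dt<\infty\quad\text{a.s., for every strong solution }u .
\end{equation}
On the line, (\ref{L2}) fails even for $Z\equiv1$. In the case (\ref{power}) they treat $3/4<p<q\le1$, $\lambda=-1$, and nonnegative solutions with rapidly decaying initial data.

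\paragraph{Notation.}
$G_t$ is the heat kernel of $\frac12\Delta$, and $\la f,g\ra=\int fg\,dx$. The space $\Ct$ consists of the continuous $f$ with $\sup_xe^{-\mu|x|}|f(x)|<\infty$ for all $\mu>0$, and is topologized by these norms. A predictable field $h$ is \emph{tempered} if $\sup_{t\le T,\,x}e^{-|x|}E|h(t,x)|^m<\infty$ for all $m\geq1$ and $T$. A family is \emph{uniformly tempered} if these bounds are uniform over it.

\begin{definition}
A solution of (\ref{SHE}) with deterministic initial condition $u_0\in\Ct$, on a filtered space carrying a white noise $W$, is an adapted process with paths in $\mathcal C(\re_+,\Ct)$ such that
\[
u(t,x)=G_t*u_0(x)+\int_0^t\!\!\int_\re G_{t-s}(x-y)\big[\sigma(s,y,u(s,y))W(ds,dy)+b(s,y,u(s,y))\,dy\,ds\big].
\]
It is strong if it is adapted to the filtration of $W$. Pathwise uniqueness means that, for every $u_0\in\Ct$, two solutions driven by the same noise coincide almost surely.
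\end{definition}

\paragraph{Convention.}
Hypotheses are imposed on each interval $[0,T]$, with constants that may depend on $T$. In the proofs $T$ is fixed. We often omit the arguments $(t,x)$. Unnumbered constants $c,C>0$ may change from line to line.
\medskip

We use the following conditions:
\begin{align}
|\sigma(t,x,u)|+|b(t,x,u)|&\le C(1+|u|),\label{grow}\\
|\sigma(t,x,u)-\sigma(t,x,v)|&\le C_R|u-v|^{3/4}\quad\text{for }|x|,|u|,|v|\le R\text{ and every }R,\label{hol}\\
|b(t,x,u)-b(t,x,v)|&\le B|u-v|.\label{lip}
\end{align}
Our first theorem is a tool. It extends the comparison theorem of \cite{MN} to the index $3/4$ and to random noise coefficients, and its proof adapts the method of \cite{LXY}.

\begin{theorem}\label{T-comp}
Let $W$ be a pair of independent white noises. Let $\sigma$, with values in $\re^2$, and $b$ be predictable and satisfy (\ref{grow})--(\ref{lip}) with nonrandom constants. For every tempered $h$ and every $u_0\in\Ct$, the equation
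\begin{equation}\label{forced}
\partial_tu=\tfrac12\Delta u+\sigma(u)\cdot\dot W+b(u)+h
\end{equation}
has exactly one solution on the given space. If $u^1_0\le u^2_0$ and $h^1\le h^2$, the corresponding solutions satisfy $u^1\le u^2$ almost surely.
\end{theorem}

In the next assumption $\eps_p>0$ is a constant that depends only on $p$. It is supplied by Lemma \ref{L-abs}.

\paragraph{Assumption A.}
The coefficients are deterministic and Borel. There are $p\in(3/4,1)$, $L,\kappa\ge0$, $r_0>0$ and a Borel decomposition $b=b_1+b_2$ such that, for all $(t,x)$,
\begin{itemize}
\item[(A1)] $u\mapsto b_1(u)-Lu$ is continuous and nonincreasing;
\item[(A2)] $\max(|\sigma(u)|,|\sigma(v)|)\ge\kappa|u-v|^p$ whenever $|u-v|\le r_0$;
\item[(A3)] $|b_2|\le L|\sigma|+\eps_p\,\kappa^{3/p}\,|\sigma|^{4-3/p}$.
\end{itemize}
The following is our main result.

\begin{theorem}\label{T-main}
Assume (\ref{grow}), (\ref{hol}) and Assumption A. Then pathwise uniqueness holds for (\ref{SHE}), and every solution is strong. If in addition $b$ is continuous in $u$, or $\sigma$ is jointly continuous, then a solution exists for every $u_0\in\Ct$.
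\end{theorem}

For $\kappa=0$ condition (A2) is empty. So the theorem covers $b=b_1+Z\sigma$ for every bounded Borel $Z$, whatever the zero set of $\sigma$. For $\kappa>0$, condition (A2) says that $\sigma$ vanishes to order at most $p$. Then (A3) holds as soon as $|b_2|\le C|\sigma|^\alpha$ for some $C$ and some $\alpha\in(4-3/p,1]$. For example, one may take $\sigma=|\sin u|^{3/4}$ and any Borel $b$ with $|b|\le C|\sin u|^q$ for some $q>0$.

The main theorem of \cite{MN}, for deterministic drifts, is contained in the case $b_0=0$, $\gamma>3/4$ of the next statement.

\begin{corollary}\label{C-gir}
Let $(b_0,\sigma)$ satisfy (\ref{grow}), (\ref{hol}) and Assumption A. Let $Z$ be Borel and let $b=b_0+Z\sigma$ satisfy (\ref{grow}). If $b$ and $b_0$ are continuous in $u$ and (\ref{L2}) holds, then pathwise uniqueness holds for (\ref{SHE}).
\end{corollary}

\begin{remark}
The statement in \cite{MN} formally lets $b$ depend predictably on the noise. This cannot be allowed. Let $\sigma=1$, let $X$ solve the driftless equation, and put $b=e^{-x^2}(|u-X(t,x)|^{1/2}\wedge1)$. Then (\ref{L2}) holds, but $D=u-X$ solves the deterministic problem $\partial_tD=\frac12\Delta D+e^{-x^2}(|D|^{1/2}\wedge1)$, $D(0)=0$. Zero is a solution. The maximal solution is nonzero, because $ct^2\sin x$ is a subsolution on $[0,1]\times[0,\pi]$ for small $c$.
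\end{remark}

For the model case we obtain the following phase diagram.

\begin{theorem}\label{T-power}
Let $\sigma,b$ be given by (\ref{power}), with $3/4\le p\le1$, $0<q\le1$ and $\lambda\ne0$.
\begin{itemize}
\item[(a)] If $q>4p-3$ or $q=1$, pathwise uniqueness holds.
\item[(b)] If $q<4p-3$, there is a nonzero strong solution with $u_0=0$. Hence pathwise uniqueness and uniqueness in law both fail.
\item[(c)] If $q=4p-3<1$, there is $\lambda_c(p)\in(0,\infty)$ such that the conclusion of (a) holds for $|\lambda|<\lambda_c(p)$ and that of (b) holds for $|\lambda|>\lambda_c(p)$.
\item[(d)] The conclusion of (b) also holds for $\sigma=|u|^{3/4}$ and $b=\lambda\ind_{\{u\neq0\}}$, for every $\lambda\ne0$.
\end{itemize}
\end{theorem}

The threshold has a heuristic explanation. A bump of height $a$ is destroyed by the noise on the length scale $a^{2-2p}$, in time $a^{4-4p}$. During that time the drift raises it by $a^{q+4-4p}$, which is much smaller than $a$ exactly when $q>4p-3$.

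\begin{remark}
Theorem \ref{T-power} shows that Theorem \ref{T-main} is sharp in several ways. By (b) with $p=1$, the first exponent in (A3) cannot be lowered. By (b) with $p<1$, neither can the second. By (c) the constant $\eps_p$ cannot be arbitrary, and by (d) the value $p=3/4$ cannot be admitted. We do not decide the case $|\lambda|=\lambda_c(p)$ in (c). For $\lambda<0$, uniqueness among \emph{nonnegative} solutions holds for all the exponents of Theorem \ref{T-power}, since $\lambda(u^+)^q$ satisfies (A1).
\end{remark}

The proof of Theorem \ref{T-main} does not use Girsanov's theorem. We enclose the solution between two ordered processes, so that only their means need to be compared. The means do not depend on the coupling, and we choose one that preserves order but makes the noises independent where the solutions differ. A coupling of this type was introduced by Mueller \cite{Mueller}. The main new ingredient is Lemma \ref{L-abs}, which controls the resulting difference through a Lyapunov functional summed over all scales. The recent preprints \cite{Red,Conc} study a reduction principle for uniqueness and weak well-posedness for degenerate noise. We have not seen their full texts, and we claim no priority for the reduction to zero initial data in Step 2 of Section \ref{S-power}.

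Theorem \ref{T-comp} is proved in Section \ref{S-comp}, Theorem \ref{T-main} and Corollary \ref{C-gir} in Section \ref{S-main}, and Theorem \ref{T-power} in Section \ref{S-power}.

\section{Proof of Theorem \ref{T-comp}}\label{S-comp}

\paragraph{Notation.}
Let $w(x)=\exp(-\nu\sqrt{1+x^2})$ with $\nu\in(0,1]$. Then $|w''|\le2w$ and $w(x)\le e^{\nu|x-y|}w(y)$. For a random function $X$ put $\|X\|=E\la|X|,w\ra$.
\medskip

We use four standard facts.
\begin{itemize}
\item[(F1)] Let $u$, with paths in $\mathcal C(\re_+,\Ct)$, solve $\partial_tu=\frac12\Delta u+f+g\cdot\dot W$, where $|f|+|g|\le C(|u|+\xi)$ and $\xi$ is tempered. Then $E\sup_{t\le T,x}e^{-|x|}|u|^m<\infty$ for all $m$. For $|x-x'|\le1$, the increments of $u-G_t*u_0$ have $m$th moments at most $C_me^{|x|}(|t-t'|^{1/4}+|x-x'|^{1/2})^m$. The bounds depend only on $C$, $u_0$ and the bounds for $\xi$; see \cite[Section 6]{Shiga} and \cite[(2.25)]{MP}. By tightness, a sequence with uniform bounds that is Cauchy for $\|\cdot\|$ at each time converges in probability in $\mathcal C([0,T],\Ct)$.
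\item[(F2)] If $\sigma$ is also uniformly Lipschitz in $u$, Picard iteration gives a unique solution of (\ref{forced}); see \cite[Theorem 2.2]{Shiga}.
\item[(F3)] If $\beta,H$ are bounded and predictable, the solution of $\partial_tX=\frac12\Delta X+\beta X+h+XH\cdot\dot W$ is nonnegative whenever $h$ and the initial value are. See \cite[Proposition 2.1]{LXY} for $\beta=0$. In general, multiply by $e^{t\sup|\beta|}$ to make $\beta\ge0$, and iterate.
\item[(F4)] If $e$ is a predictable field of unit vectors, then $e\cdot\dot W$ is a white noise, by L\'evy's characterization.
\end{itemize}

The next proof uses the short-time linear comparison of \cite{LXY}. A pigeonhole choice of the time step lets it handle two different noise coefficients.

\begin{lemma}\label{L-sig}
Let $\sigma_n,\sigma_n'$ satisfy (\ref{grow}) and (\ref{hol}) uniformly in $n$. Suppose that for every $R$ we have $\sigma_n-\sigma_n'\to0$ uniformly in $\omega$, $t$ and $|x|,|u|\le R$. Let $u_n,u_n'$ solve (\ref{forced}) with these coefficients and the same $b,h,u_0$, as in Theorem \ref{T-comp}. Then $\|u_n(t)-u_n'(t)\|\to0$ for every $t$.
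\end{lemma}

\begin{proof}
Fix $t\in(0,T]$ and $R'\ge R\ge4$. Let $\tau_n$ be the first time that $|u_n|\vee|u_n'|$ reaches $R'$ on $[-R,R]$. By (F1), $\sup_nP(\tau_n<T)\to0$ as $R'\to\infty$. Let $D$ solve $\partial_sD=\frac12\Delta D+f+g\cdot\dot W$, $D(0)=0$, with
\[
f=(b(u_n)-b(u_n'))\ind_{\{s\le\tau_n\}},\qquad g=(\sigma_n(u_n)-\sigma_n'(u_n'))\ind_{\{s\le\tau_n\}}.
\]
Then $D=u_n-u_n'$ up to $\tau_n$, and $f=\beta D$ with $|\beta|\le B$. For $|x|\le R$ we have $|g|\le C|D|^{3/4}+\delta_n$, where $\delta_n\to0$.

Put $\eps_j=t2^{-j}$. Pointwise, $\sum_j(|D|/\eps_j)^{3/2}\ind_{\{|D|\le\eps_j\}}\le2$. Let $J_n\to\infty$ so slowly that $\delta_n^2\eps_{2J_n}^{-3/2}\to0$. By the pigeonhole principle we can choose $\eps=\eps_j$ with $J_n<j\le2J_n$ so that the bounded function
\[
A(r)=E\int_{-R}^R(|D(r,x)|/\eps)^{3/2}\ind_{\{|D(r,x)|\le\eps\}}\,dx+\delta_n^2\eps^{-3/2}+\eps
\]
satisfies $\int_0^tA\to0$ as $n\to\infty$. Set
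\[
H=(g/D)\ind_{\{|D|>\eps,\,|x|\le R\}},\qquad\rho=g-HD,\qquad\psi(x)=\exp\big(-(|x|-R/2)^+/\sqrt\eps\big).
\]
For large $n$ we have $|H|\le C\eps^{-1/4}$ and $E\la|\rho(r)|^2,\psi\ra\le C\eps^{3/2}A(r)$. In the second bound the region $|x|>R$ contributes only an exponentially small term.

Fix $s\in\{0,\eps,\dots,t-\eps\}$. On $[s,s+\eps]$ let $X$ solve $\partial_rX=\frac12\Delta X+\beta X+XH\cdot\dot W$ with $X(s)=D(s)$. By (F3), $|X|$ is dominated by the solution started from $|D(s)|$. Hence
\begin{equation}\label{lin}
E|X(s+\eps)|\le e^{B\eps}G_\eps*E|D(s)|.
\end{equation}
The difference $D-X$ starts from zero and solves the same linear equation with the extra term $\rho\cdot\dot W$. For $r\le\eps$ we have $G_r*\psi\le C\psi$ and $G_r^2*\psi\le Cr^{-1/2}\psi$. Therefore $e(r)=E\la(D-X)^2(r),\psi\ra$ satisfies
\[
e(r)\le C\int_s^r(r-r')^{-1/2}\big(\eps^{-1/2}e(r')+\eps^{3/2}A(r')\big)\,dr'.
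\]
Let $\bar A_s$ be the average of $A$ over $[s,s+\eps]$. By H\"older's inequality and the boundedness of $A$, the term containing $A$ is at most $C\eps^2\bar A_s^{1/3}$. Rescaling time by $\eps$ and applying the singular Gronwall lemma gives
\begin{equation}\label{err}
e(s+\eps)\le C\eps^2\bar A_s^{1/3}.
\end{equation}

Choose a smooth $0\le\phi\le w$, supported in $[-R/2,R/2]$ and equal to $w$ on $[-R/4,R/4]$, with $|\phi''|\le C'w$. Here and below $C'$ does not depend on $n,R,R'$. Then $G_\eps*\phi\le(1+C'\eps)\phi+C'\eps w\ind_{\{|x|>R/4\}}$. By (F1), $E\la|D(s)|,w\ind_{\{|x|>R/4\}}\ra\le o_R$ uniformly in $s,n,R'$, where $o_R\to0$ as $R\to\infty$. So (\ref{lin}) and (\ref{err}) show that $m(s)=E\la|D(s)|,\phi\ra$ satisfies
\[
m(s+\eps)\le(1+C'\eps)m(s)+C'\eps\,o_R+C\eps\bar A_s^{1/6}.
\]
Iteration and Jensen's inequality give $m(t)\le C'o_R+C(\int_0^tA)^{1/6}$. Thus
\[
\limsup_n\|u_n(t)-u_n'(t)\|\le C'o_R+C'\sup_nP(\tau_n<T)^{1/2}.
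\]
Let $R'\to\infty$ and then $R\to\infty$.
\end{proof}

\paragraph{Proof of Theorem \ref{T-comp}:}
Let $\pi_n$ be the projection of $\re$ onto $[-n,n]$, and put
\begin{equation}\label{moll}
\sigma_n(u)=n\int_0^{1/n}\sigma(\pi_n(u+z))\,dz.
\end{equation}
These coefficients are Lipschitz, satisfy (\ref{grow}) and (\ref{hol}) uniformly, and converge to $\sigma$ locally uniformly. By Lemma \ref{L-sig} and (F1), the solutions $u_n$ given by (F2) converge, and their limit solves (\ref{forced}). Taking $\sigma_n'=\sigma$ in the lemma shows that every solution equals this limit. For the coefficient $\sigma_n$, the comparison follows from (F3) applied to $u_n^2-u_n^1$, and it passes to the limit. \qed

\begin{remark}\label{R-loc}
The solution inherits two properties from the Picard iterates. If $\sigma,b,h$ are deterministic, it is strong and its joint law with the noise is unique. If $h^1=h^2$ up to a stopping time and $u^1_0=u^2_0$, then $u^1=u^2$ up to that time.
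\end{remark}

\section{Proof of Theorem \ref{T-main}}\label{S-main}

\subsection{Auxiliary Lemmas}

In this section $p\in(3/4,1)$ is fixed. We put $q=4p-3$, $\alpha=q/p$ and $\delta=q/4$, and we take $\nu=\delta/2$ in the weight $w$.

\begin{lemma}\label{L-abs}
There is $\eps_p>0$, depending only on $p$, with the following property. Let $L,\kappa\ge0$ and $r_0>0$. Let $D_n\ge0$ solve
\[
\partial_tD_n=\tfrac12\Delta D_n+f_n+g_n\cdot\dot W,\qquad D_n(0)=0,
\]
with $f_n,g_n$ uniformly tempered. Suppose that
\begin{align}
f_n&\le LD_n+L|g_n|+2\eps_p\kappa^{3/p}|g_n|^\alpha+h_n,\label{fbound}\\
|g_n|&\ge\kappa D_n^p\quad\text{on }\{\eta_n\le D_n\le r_0\},\label{gbound}
\end{align}
where $\eta_n\to0$, $h_n\ge0$ and $\int_0^T\|h_n(t)\|\,dt\to0$. Then $\|D_n(t)\|\to0$ for every $t\le T$.
\end{lemma}

\begin{proof}
We drop the index $n$. The constants $c_0,c_1,C_0,C_1,C_2$ depend only on $p$.

\emph{Step 1. A function of two variables.} Let
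\[
F(z)=z^{1-\delta}(1+z)^{2\delta-1},\qquad m(z)=F(z)/z^2,\qquad z>0.
\]
The ratio $zF'/F$ decreases from $1-\delta$ to $\delta$. Hence $F(z)/z$ is decreasing, $F''\le-\delta(1-\delta)m$, and
\begin{equation}\label{doubling}
s^\delta F(z)\le F(sz)\le s^{1-\delta}F(z),\qquad s\ge1.
\end{equation}
Also $|F''|+z|m'|+z^2|m''|\le Cm$. Finally, $F(z)\le z^\delta\wedge z^{1-\delta}$ for all $z$, and $F(z)\ge z^\delta/2$ for $z\ge1$.

On $\{|y|\le z\}$ put $\Psi(z,y)=F(z)+c_0m(z)y^2$, and let $\Psi''[\cdot,\cdot]$ be the quadratic form of its Hessian. The first derivatives of $m(z)y^2$ are $O(F/z)$ and its second derivatives are $O(m)$. So for small $c_0$, both signs, and all $d\in\re$,
\begin{equation}\label{Psi}
\begin{gathered}
F\le\Psi\le2F,\qquad 0\le\Psi_z\pm\Psi_y\le CF/z,\qquad\Psi''[1,\pm1]\le-cm,\\
\Psi''[y,z-d]\ge cmd^2-CF.
\end{gathered}
\end{equation}
For the last bound, note that $\Psi_{yy}=2c_0m$. The left side is therefore at least $2c_0m(z-d)^2-Cmz|z-d|-CF$.

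\emph{Step 2. One scale.} Fix $a,\eta>0$ and $\ell\in(0,1]$. Define
\[
V(x)=\frac{e^{-|x|/\ell}}{2\ell},\qquad\tilde V=\ell V',\qquad\hat D=D+\eta,\qquad X=V*\hat D,\qquad\tilde X=\tilde V*\hat D.
\]
Then $|\tilde V|=V$ almost everywhere, $X\ge\eta$, $|\tilde X|\le X$, $\ell\partial_xX=\tilde X$ and $\ell\partial_x\tilde X=X-\hat D$. In particular $X(x)\le e^{|x-y|/\ell}X(y)$. Write $\mathbf F=F(X/a)$. By (\ref{doubling}), $(\mathbf F/X)(x)\le e^{(1-\delta)|x-y|/\ell}(\mathbf F/X)(y)$. Since $\nu=\delta/2$, it follows that
\begin{equation}\label{kernel}
V*(w\mathbf F/X)\le C_1\,w\mathbf F/X.
\end{equation}

Let $\Phi=\la\Psi(X/a,\tilde X/a),w\ra$. It\^o's formula and integration by parts give $\frac d{dt}E\Phi=E(I_1+I_2+I_3)$ in the integrated sense, where
\begin{align*}
I_1&=\tfrac12\la\Psi,w''\ra-\tfrac12(a\ell)^{-2}\la\Psi''[\tilde X,X-\hat D],w\ra,\\
I_2&=a^{-1}\iint w(x)\big(\Psi_zV(x-y)+\Psi_y\tilde V(x-y)\big)f(y)\,dx\,dy,\\
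I_3&=\tfrac12a^{-2}\iint w(x)\,\Psi''[V(x-y),\tilde V(x-y)]\,|g(y)|^2\,dx\,dy.
\end{align*}
Here $\Psi$ and its derivatives are evaluated at $(X(x),\tilde X(x))/a$. To justify the identity, first mollify $D$ in space. Then $X(t,x)$ and $\tilde X(t,x)$ are semimartingales in $t$ and smooth in $x$. The first two derivatives of $\Psi$ are bounded on $\{z\ge\eta/a,\ |y|\le z\}$, the mollified kernels are bounded by $CV$, and $D,f,g$ are tempered. So the martingale terms have mean zero, and dominated convergence removes the mollification.

We now apply (\ref{Psi}). In $I_2$ we also use (\ref{kernel}). In $I_3$ we keep only $|x-y|\le\ell$, where $X(x)$ and $X(y)$ are comparable. With
\[
\Gamma=\frac{\ell|g|^2+\hat D^2}{X^2},
\]
the result is
\[
I_1+I_2+I_3\le\big\la\ell^{-2}\mathbf F(C_0-2c_1\Gamma)+C_0\mathbf Ff^+/X,\ w\big\ra.
\]
By Young's inequality, $C_0L(D+|g|)/X\le2C_0L(\Gamma/\ell)^{1/2}\le c_1\ell^{-2}\Gamma+CL^2$. So (\ref{fbound}) gives
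\begin{equation}\label{one}
\frac d{dt}E\Phi\le E\big\la\ell^{-2}\mathbf F(C_0-c_1\Gamma)+2C_0\eps_p\kappa^{3/p}|g|^\alpha\mathbf F/X,\ w\big\ra+CL^2E\Phi+C_{a,\eta}\|h\|.
\end{equation}

If $\kappa=0$, take $a=\ell=1$. Then (\ref{one}) already gives (\ref{final}) below, and we go directly to Step 5. If $\kappa>0$, multiply $D$ by $\kappa^{-1/(1-p)}$. This changes $r_0$ and $\eta_n$, preserves $L$ and $\eps_p$, and reduces the problem to $\kappa=1$.

\emph{Step 3. Summing over scales.} Let $K\ge1$ be a constant, chosen below in terms of $p$ alone. For $0\le k\le N$ put
\[
a_k=2^{-k}a_0,\qquad\ell_k=Ka_k^{2-2p},\qquad\eta=a_N,
\]
where $a_0\le1$ is so small that $\ell_0\le1\wedge r_0^{2-2p}$. We consider only those $n$ for which $\eta_n\le\eta$. A subscript $k$ marks the objects of Step 2 for $(a_k,\ell_k)$. From now on
\[
\Phi=\sum_ka_k^{1-2\delta}\Phi_k,\qquad z_k=\frac{X_k}{a_k},\qquad R_k=a_k^{1-2\delta}\ell_k^{-2}F(z_k)=K^{-2}a_k^{2\delta}F(z_k),
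\]
\[
S=\sum_k\la R_k,w\ra,\qquad Q=\sum_k\la R_k\Gamma_k,w\ra.
\]
For $i\ge k$ we have $V_k\ge(\ell_i/\ell_k)V_i$ and $\ell_i/\ell_k\ge2^{-(i-k)/2}$. Hence
\begin{equation}\label{z}
z_k\ge2^{-3(i-k)/2}z_i\quad(i\ge k),\qquad z_N\ge1.
\end{equation}
We claim that $K$ can be chosen so that
\begin{equation}\label{claim1}
(C_0+1)S\le\tfrac12c_1Q+C(\Phi+\eta^\delta),
\end{equation}
with $C$ independent of $N$ and $n$.

Put $\rho_k=\hat D/X_k$. Writing $R_k=(R_k/X_k)(V_k*\hat D)$ and using (\ref{kernel}), we get $S\le C_1\sum_k\la R_k\rho_k,w\ra$. Let $A\ge1$, $\theta\in(0,1)$ and $j\in\mathbb N$, and set $M=2^{3j/2}$ and $K=4AM/\theta$. Then
\begin{equation}\label{cases}
\rho_k\le\Gamma_k/A+\theta+A\ind_{\{z_k>M\}}+\rho_k\ind_{\{D<\eta\}}.
\end{equation}
If $z_k>M$, this follows from $\Gamma_k\ge\rho_k^2$. The only other case to check is $z_k\le M$, $\rho_k>\theta$, $D\ge\eta$. There we have $\ell_k|g|^2+\hat D^2\ge\ell_k\hat D^{2p}/4$, by (\ref{gbound}) if $D\le r_0$ and by the choice of $a_0$ if $D>r_0$. Thus
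\[
\Gamma_k\ge\tfrac14Kz_k^{2p-2}\rho_k^{2p}\ge\tfrac14KM^{-1}\theta\rho_k=A\rho_k,
\]
which proves (\ref{cases}).

Consider the last two terms of (\ref{cases}). If $k\ge j$ and $z_k>M$, then $z_{k-j}\ge z_k/M\ge1$ by (\ref{z}), and so
\[
R_k\le2\cdot2^{-2\delta j}M^\delta R_{k-j}=2^{1-\delta j/2}R_{k-j}.
\]
The indices $k<j$ contribute at most $C\Phi$. On $\{D<\eta\}$, the monotonicity of $F(z)/z$ gives $R_k\rho_k\le2a_k^{2\delta}F(\eta/a_k)\le2a_k^\delta\eta^\delta$. Altogether,
\[
S\le C_1Q/A+C_1(\theta+A2^{1-\delta j/2})S+C(\Phi+\eta^\delta).
\]
Choose $A\ge4C_1(C_0+1)/c_1$. Then choose $\theta$ and $j$ so that the coefficient of $S$ on the right is at most $1/2$. This fixes $K$ and proves (\ref{claim1}).

\emph{Step 4. The critical part of the drift.} Let $\Lambda_k=a_k^{1-2\delta}F(z_k)/X_k=a_k^{-2\delta}F(z_k)/z_k$. We claim that, pointwise,
\begin{equation}\label{claim2}
\sum_k\Lambda_k|g|^\alpha\le C_2\sum_kR_k(1+\Gamma_k).
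\end{equation}
Suppose first that $z_k\ge1$, and put $\gamma=|g|/a_k^p$. Since $\Gamma_k\ge\gamma^2/z_k^2$,
\[
|g|^\alpha\le a_k^q(1+\gamma)\le2a_k^qz_k(1+\Gamma_k).
\]
Hence $\Lambda_k|g|^\alpha\le2K^2R_k(1+\Gamma_k)$.

If $z_k<1$, let $i>k$ be the first index with $z_i\ge1$. By (\ref{z}) it exists, $z_i\le2^{3/2}$, and $z_k\ge2^{-3(i-k)/2}$. Therefore
\[
\Lambda_k\le a_k^{-2\delta}z_k^{-\delta}\le2^{-\delta(i-k)/2}a_i^{-2\delta}\le C2^{-\delta(i-k)/2}\Lambda_i.
\]
So $\sum_k\Lambda_k\le C\sum_i\Lambda_i\ind_{\{z_i\ge1\}}$ with $C$ depending only on $p$, and (\ref{claim2}) follows.

Now choose $\eps_p$ with $2C_0C_2\eps_p\le1\wedge(c_1/2)$. Sum (\ref{one}) over $k$ with the weights $a_k^{1-2\delta}$, and use (\ref{claim2}) and then (\ref{claim1}). Since $\Phi(0)\le C\sum_ka_k^{1-3\delta}\eta^\delta$, we obtain
\begin{equation}\label{final}
\frac d{dt}E\Phi\le C(E\Phi+\eta^\delta)+C_\eta\|h\|,\qquad\Phi(0)\le C\eta^\delta,
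\end{equation}
with $C$ independent of $\eta$ and $n$.

\emph{Step 5. Conclusion.} Let $(a_0,V_0)$ refer to the top scale, which is the only scale when $\kappa=0$. By (\ref{final}) and Gronwall's lemma,
\[
\limsup_nE\la F(V_0*D_n(t)/a_0),w\ra\le C\eta^\delta.
\]
Letting $\eta\to0$ shows that $V_0*D_n(t)\to0$ in measure for $P\otimes w\,dx$. This sequence is bounded in $L^2(P\otimes w\,dx)$, so $\|V_0*D_n(t)\|\to0$. Since $V_0*w\ge cw$, the lemma follows.
\end{proof}

\begin{lemma}\label{L-stab}
Let $\sigma$ satisfy (\ref{hol}). Let $(b^n,\sigma)$ satisfy (\ref{grow}) and Assumption A with constants independent of $n$, and let $b^n$ satisfy (\ref{lip}) with an arbitrary constant $B_n$. Let $h_n$ be uniformly tempered, with $\int_0^T\|h_n(t)\|\,dt\to0$. Let $u_n$ and $v_n$ solve (\ref{forced}) with the same $u_0$ and noise, with drift $b^n$, and with forcing $h_n$ and $0$ respectively. Then $\|u_n(t)-v_n(t)\|\to0$ for every $t\le T$.
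\end{lemma}

\begin{proof}
Let $v_n^\pm$ be the solutions with forcing $\pm|h_n|$. By Theorem \ref{T-comp}, both $u_n$ and $v_n$ lie between $v_n^-$ and $v_n^+$. It therefore suffices to prove that $E\la v_n^\pm(t),w\ra-E\la v_n(t),w\ra\to0$. We treat $v_n^+$; the other case is symmetric.

Enlarge the space by an independent white noise $W'$. Put $\eta_n=1/(n(1+B_n))$ and
\[
\tilde\sigma(t,x,z)=\sigma(t,x,z)(\cos\vartheta,\sin\vartheta),\qquad\vartheta=\frac\pi2\Big(1\wedge\frac{|z-v_n^+(t,x)|}{\eta_n}\Big).
\]
For each $n$ this coefficient satisfies (\ref{grow}) and (\ref{hol}) with nonrandom constants. Let $\tilde v_n$ solve (\ref{forced}) with noise $(W,W')$, coefficient $\tilde\sigma$, drift $b^n$ and no forcing. By (F4) and Remark \ref{R-loc}, $\tilde v_n$ has the law of $v_n$. Since $\tilde\sigma(v_n^+)=(\sigma(v_n^+),0)$, the process $v_n^+$ solves the same equation with forcing $|h_n|$. Theorem \ref{T-comp} now gives $D_n:=v_n^+-\tilde v_n\ge0$.

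The drift of $D_n$ is $f_n=b^n(v_n^+)-b^n(\tilde v_n)+|h_n|$, and its noise coefficient is $g_n=\tilde\sigma(v_n^+)-\tilde\sigma(\tilde v_n)$. Both are uniformly tempered by (F1). On $\{D_n<\eta_n\}$ we have $f_n\le|h_n|+1/n$. On $\{D_n\ge\eta_n\}$ we have $g_n=(\sigma(v_n^+),-\sigma(\tilde v_n))$. Hence (A2) gives (\ref{gbound}), while (A1) and (A3) give
\[
f_n\le LD_n+2L|g_n|+2\eps_p\kappa^{3/p}|g_n|^\alpha+|h_n|+1/n
\]
everywhere. By Lemma \ref{L-abs}, $E\la v_n^+(t),w\ra-E\la v_n(t),w\ra=\|D_n(t)\|\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T-main} and Corollary \ref{C-gir}}

\paragraph{Step 1. Approximation of the Drift}
Let $\mu$ be any finite measure on $[0,T]\times\re^2$ with $\int|u|\,d\mu<\infty$. We construct drifts $b^n=b_1^n+b_2^n$, as in Lemma \ref{L-stab}, that converge to $b$ in $L^1(\mu)$.

Define $b_1^n-Lu$ by applying the operation (\ref{moll}) to $b_1-Lu$. Then $b_1^n$ is Lipschitz, satisfies (A1), has uniformly linear growth, and converges to $b_1$ locally uniformly in $u$.

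Let $\Theta(t,x,u)$ be the right side of (A3). It is continuous in $u$, so the Lipschitz functions $\Theta_m(u)=\inf_z(\Theta(z)+m|u-z|)$ increase to $\Theta$. Choose $\zeta_n\in\mathcal C_c^\infty$ with $\zeta_n\to b_2$ in $L^1(\mu)$. Truncating $\zeta_n$ at $\pm\Theta$ can only bring it closer to $b_2$. So if $m_n\to\infty$ fast enough, $b_2^n=(\zeta_n\wedge\Theta_{m_n})\vee(-\Theta_{m_n})$ converges to $b_2$ in $L^1(\mu)$. It is Lipschitz and satisfies (A3).

\paragraph{Step 2. Pathwise Uniqueness}
Let $u^1,u^2$ be solutions with the same noise and initial condition. Apply Step 1 to their occupation measure
\[
\mu(A)=\sum_{i=1}^2E\int_0^T\!\!\int_\re\ind_A(t,x,u^i(t,x))\,w(x)\,dx\,dt.
\]
Each $u^i$ solves (\ref{forced}) with drift $b^n$ and forcing $h_n^i=(b-b^n)(u^i)$. These forcings are uniformly tempered, and $\int_0^T\|h_n^i(t)\|\,dt\to0$. By Lemma \ref{L-stab}, $u^1$ and $u^2$ are both the limit of the same strong solutions $v_n$. So they are equal, and they are strong.

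\paragraph{Step 3. Existence for Continuous $b$}
This step does not use Assumption A. For large $n$, the functions $\sup_z(b(z)-n|u-z|)$ are Lipschitz, satisfy (\ref{grow}) uniformly, and decrease to $b$ locally uniformly in $u$. By Theorem \ref{T-comp}, the corresponding solutions decrease and dominate every solution of (\ref{SHE}). By (F1) their limit $\overline u$ is a strong solution, and it is maximal. A minimal strong solution $\underline u$ is obtained in the same way.

\paragraph{Step 4. Existence for Continuous $\sigma$}
Apply Step 1 with $\mu$ equivalent to Lebesgue measure. Passing to a subsequence, we may assume that $b_2^n\to b_2$ almost everywhere. Let $v_n$ be the solution with drift $b^n$. We first bound its density by the method of Fournier and Printems \cite{FP}.

Fix $t>0$, $x$, and $\chi\in\mathcal C_c^\infty$ supported in $\{z:\sigma(t,x,z)\ne0\}$. For small $r$ put $a=v_n(t-r,x)$ and
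\[
U=G_r*v_n(t-r)(x)+\int_{t-r}^t\!\int_\re G_{t-s}(x-y)\sigma(s,y,a)\,W(ds,dy).
\]
On $\{\chi(a)\ne0\}$, the variable $U$ is conditionally Gaussian given the past at time $t-r$, with variance at least $c\sqrt r$. By (F1), (\ref{grow}) and (\ref{hol}), we have $E|v_n(t,x)-a|\le Cr^{1/4}$ and $E|\chi(a)(v_n(t,x)-U)|\le Cr^{7/16}$. Thus
\[
\big|E\,\chi(v_n(t,x))e^{i\xi v_n(t,x)}\big|\le C\big(r^{1/4}+|\xi|r^{7/16}+e^{-c\xi^2\sqrt r}\big).
\]
With $r=|\xi|^{-18/5}$, the right side is $O(|\xi|^{-23/40})$. Hence the measures $\chi(z)P(v_n(t,x)\in dz)$ have densities that are bounded in $L^2$, uniformly in $n$.

It follows that $\sup_mE|(b^n-b)(v_m(t,x))|\to0$ for almost every $(t,x)$. Indeed, large values of $v_m$ are controlled by (F1), and $b_1^n\to b_1$ locally uniformly. Where $|\sigma|$ is small, $b_2^n$ and $b_2$ are small by (A3). On the remaining set we use the density bound. By dominated convergence,
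\begin{equation}\label{unif}
\sup_m\int_0^T\|(b^n-b)(v_m(t))\|\,dt\to0.
\end{equation}
Now $v_m$ solves (\ref{forced}) with drift $b^n$ and forcing $(b^m-b^n)(v_m)$. So Lemma \ref{L-stab} and (F1) show that $v_m$ converges to some $v$. The limit inherits the density bound, so (\ref{unif}) also holds with $v$ in place of $v_m$. Write
\[
b^m(v_m)-b(v)=(b^m-b^n)(v_m)+\big(b^n(v_m)-b^n(v)\big)+(b^n-b)(v),
\]
and let first $m$ and then $n$ tend to infinity. This shows that the drifts converge, so $v$ solves (\ref{SHE}). Solutions for different $T$ are consistent by Step 2. Theorem \ref{T-main} is proved. \qed

\paragraph{Step 5. Proof of Corollary \ref{C-gir}}
We combine Girsanov's theorem with comparison, as in \cite{GP,MN}. Let $u$ be either of the extremal solutions $\overline u,\underline u$ of Step 3. Let $\tau$ be the first time that $\int_0^t\!\int Z(u)^2$ reaches $M$, capped at $T$. Then $\tilde W(dt,dx)=W(dt,dx)+\ind_{\{t\le\tau\}}Z(u)\,dx\,dt$ is a white noise under the equivalent measure $\tilde P$ given by
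\[
\frac{dP}{d\tilde P}=\exp\Big(\int_0^\tau\!\!\int Z(u)\,d\tilde W-\frac12\int_0^\tau\!\!\int Z(u)^2\Big).
\]
Up to $\tau$, the process $u$ solves the equation with coefficients $(b_0,\sigma)$ and noise $\tilde W$. Let $U$ be the strong solution of that equation. Repeat Step 2 under $\tilde P$ for $u$ and $U$, with the forcing of $u$ switched off after $\tau$. By Remark \ref{R-loc}, this gives $u=U$ up to $\tau$.

So $\tau$ and $dP/d\tilde P$ are fixed functionals of $(U,\tilde W)$, whose law under $\tilde P$ is unique. For bounded Borel $\varphi$ and $t<T$, the number $E[\varphi(u(t,x));\tau>t]$ is therefore the same for $\overline u$ and $\underline u$. Letting $M\to\infty$ and using (\ref{L2}), we see that $\overline u(t,x)$ and $\underline u(t,x)$ have the same law. Since they are ordered, they are equal, and every solution lies between them. \qed

\section{Proof of Theorem \ref{T-power}}\label{S-power}

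Replacing $(u,W)$ by $(-u,-W)$ changes the sign of $\lambda$, so we assume that $\lambda>0$. The case $q=1$ is covered by Theorem \ref{T-comp}, so we also assume that $q<1$.

\paragraph{Step 1. Uniqueness}
If $q\ge4p-3$ then $p<1$. Condition (A2) holds with $\kappa=1/2$, $r_0=1$ and any exponent $p'\in[p,1)$. Suppose that $q>4p-3$. Take $b_2=\lambda(|u|^q\wedge1)$, so that $b_1=b-b_2$ is Lipschitz and $|b_2|\le\lambda|\sigma|^{(q/p)\wedge1}$. Choose $p'\in[p,1)$ with $p'>3/4$ and $4-3/p'<q/p$. Then Assumption A holds with $p'$, which proves (a). If $q=4p-3$, take $b_2=b$. Assumption A then holds for $\lambda\le2^{-3/p}\eps_p$.

\paragraph{Step 2. Monotonicity in $\lambda$}
Put $\delta_n=\lambda n^{-q}$ and $\bar b_n(u)=\lambda(|u|+1/n)^q+2\delta_n$. Let $Y_n$ be the solution with noise coefficient $|u|^p$, drift $\bar b_n$ and initial condition $1/n$. By Theorem \ref{T-comp} and (F1), $Y_n$ decreases to a strong solution $Y\ge0$ of (\ref{SHE}), (\ref{power}) with $Y(0)=0$. We show that
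\begin{equation}\label{reduce}
Y\equiv0\quad\Longrightarrow\quad\text{pathwise uniqueness holds for every }\lambda'\in(0,\lambda].
\end{equation}

Fix $u_0$. Let $v^\pm$ be the solutions with drifts $\lambda'(|u|+1/n)^q\pm\delta_n$. Every solution for the parameter $\lambda'$ lies between them. Let $(\xi_z)_{z\in\re}$ be a curve in a Hilbert space with $\xi_0=0$ and $|\xi_z-\xi_{z'}|=|z-z'|^p$. Fractional Brownian motion is such a curve. Put $e_a=\xi_a/|\xi_a|$ for $a\ne0$ and $e_0=e_1$, and define
\[
\Sigma(a,z)=\big(\xi_z\cdot e_a,\ |\xi_z-(\xi_z\cdot e_a)e_a|\big)\in\re^2.
\]
Then $\Sigma(a,a)=(|a|^p,0)$, and
\[
|\Sigma(a,z)|=|z|^p,\qquad|\Sigma(a,z)-\Sigma(a,z')|\le|z-z'|^p,\qquad|\Sigma(a,z)-\Sigma(a,a)|=|z-a|^p.
\]
Add an independent noise $W'$. By Theorem \ref{T-comp}, there is a solution $\tilde v$ with the drift and initial condition of $v^-$ and the noise coefficient $\Sigma(v^+(t,x),\cdot)$. By (F4) it has the law of $v^-$. Again by (F4), the noise term of $D=v^+-\tilde v$ is $|D|^p\dot W''$ for a white noise $W''$. The drift of $D$ is at most $\lambda|D|^q+2\delta_n\le\bar b_n(D)$. By comparison,
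\[
Ev^+(t,x)-Ev^-(t,x)=ED(t,x)\le EY_n(t,x).
\]
Letting $n\to\infty$ proves (\ref{reduce}).

Thus uniqueness holds at $\lambda$ if and only if $Y\equiv0$, and the set of such $\lambda>0$ is an initial interval. In view of Step 1, parts (b) and (c) follow once we show that $Y\not\equiv0$ when $q<4p-3$, and when $q=4p-3$ and $\lambda$ is large.

\paragraph{Step 3. A Nonzero Solution}
We use a block construction in the spirit of Mueller and Tribe \cite{MT}, arranged on a tree of scales. Fix a continuous function $e:\re\to[0,1]$, supported in $[1/4,3/4]$, with $e(1/2)=1$. For an interval $I$, let $e_I$ be $e$ transported affinely from $[0,1]$ to $I$.

Let $J$ be either half of $[0,1]$. On $[0,1]$, with zero boundary values, consider
\begin{equation}\label{block}
\partial_tv=\tfrac12\Delta v+A(v^+\wedge1)+s(v)\dot W,\qquad v(0)=4^{-1/(1-q)}e_J,
\end{equation}
where $s$ is Lipschitz and $|s(v)|\le\zeta|v|^p$. The solution $v^\circ$ for $s=0$ dominates the Dirichlet heat flow. So $v^\circ\ge c$ for $(t,x)\in[1/2,1]\times[1/4,3/4]$, with $c$ independent of $A$. Duhamel's formula then gives $v^\circ(1,\cdot)\ge c'A$ on $[1/4,3/4]$. Fix $A$ with $c'A\ge2$. The usual moment bounds for the stochastic convolution and Gronwall's lemma give $E\sup_{[0,1]^2}|v-v^\circ|\le C\zeta$ for $\zeta\le1$, with $C$ independent of the Lipschitz constant of $s$. Since $v\ge0$, there is $\zeta_*>0$ such that
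\begin{equation}\label{open}
P\big(v(1,\cdot)\ge e\text{ for both choices of }J\big)\ge3/4\qquad\text{whenever }\zeta\le\zeta_*.
\end{equation}
Define
\[
y_k=\Big(\frac{\lambda}{4^kA}\Big)^{1/(1-q)},\qquad\zeta_k=2^{-k/2}y_k^{p-1}=\Big(\frac A\lambda\Big)^{\frac{1-p}{1-q}}\,2^{-k\frac{4p-3-q}{2(1-q)}}.
\]
In both cases under consideration, there is $k_0$ such that $\zeta_k\le\zeta_*$ for all $k\ge k_0$.

Fix $n$, and take $N>k_0$ with $y_N\le1/n$. Put $t_k=\sum_{i=k}^{N-1}4^{-i}$, so that $t_N=0$. Let $Y_{n,m}\ge0$ be defined as $Y_n$, but with the Lipschitz coefficient $\sigma_m(u)=|u|^p\wedge m|u|$. For $k_0\le k<N$, let $I\subset[0,2^{-k_0}]$ be a dyadic interval of length $2^{-k}$. For each half $J$ of $I$, solve on $[t_{k+1},t_k]\times I$, with zero boundary values,
\[
\partial_tv=\tfrac12\Delta v+4^kA(v^+\wedge y_k)+\sigma_m(v)\dot W,\qquad v(t_{k+1})=y_{k+1}e_J.
\]
Call $I$ \emph{open} if $v(t_k)\ge y_ke_I$ for both halves. After parabolic rescaling, $v/y_k$ solves (\ref{block}) with $\zeta=\zeta_k$. So $I$ is open with probability at least $3/4$, by (\ref{open}). Different intervals are open independently, because they use the noise in disjoint rectangles.

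We have $4^kA(v^+\wedge y_k)\le\lambda|v|^q\le\bar b_n(v)$. Hence $Y_{n,m}\ge v$ on the rectangle, on the event $\{Y_{n,m}(t_{k+1})\ge y_{k+1}e_J\}$. To see this, replace the boundary condition by the killing term $-Mv\ind_{\{x\notin I\}}$ on $\re$ and use (F3). As $M\to\infty$, the killed heat kernel decreases to the Dirichlet kernel, so the killed solution converges in $L^2$ to $v$.

Suppose that there is a nested chain of open intervals, one at each level $k_0,\dots,N-1$. Since $Y_{n,m}(0)\ge y_N$, induction along the chain gives $Y_{n,m}(t_{k_0},x_0)\ge y_{k_0}$, where $x_0=2^{-k_0-1}$. The probability $\pi_i$ of an open chain of length $i$ that starts at a given interval and ends at level $N-1$ satisfies $\pi_0=1$ and $\pi_{i+1}\ge\frac34(1-(1-\pi_i)^2)$. Hence $\pi_i\ge2/3$ for all $i$. Let $m\to\infty$, using Lemma \ref{L-sig} and (F1), then $N\to\infty$, and then $n\to\infty$. We obtain
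\[
P\big(Y(\tfrac43\,4^{-k_0},x_0)\ge y_{k_0}\big)\ge2/3.
\]
This proves (b) and (c).

\paragraph{Step 4. The Endpoint}
For $s\ge0$, let $u^s\ge0$ be the strong solution of $\partial_tu=\frac12\Delta u+|u|^{3/4}\dot W+\lambda$ started from zero at time $s$. The law of $u^0$ is invariant under spatial translations and under $u\mapsto c^{-1}u(ct,\sqrt c\,x)$. So $\pi=P(u^s(t,x)>0)$ does not depend on $x$ or on $s<t$. It is positive, since $Eu^0(t,x)=\lambda t$.

By comparison, $u^s\le u^0$. The events $\{u^s(t,x)>0\}\subset\{u^0(t,x)>0\}$ have equal probability, so they agree almost surely. Hence $\{u^0(t,x)>0\}$ is independent of the noise on $[0,s]$ for every $s<t$. It is also determined by the noise on $[0,t)$, and so $\pi=1$. Thus $u^0>0$ almost everywhere, and $u^0$ solves (\ref{SHE}) with $b=\lambda\ind_{\{u\ne0\}}$. So does the zero function. This proves (d). \qed

\end{document}
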